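# Optimal Large Momentum Bounds from Flow Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large momentum fall-off of the correlation functions of Euclidean $\varphi^4$ theory in four dimensions, uniformly in the momenta and to all orders of perturbation theory. For $n\ge6$ the $l$-loop $n$-point function is bounded everywhere by the tree function times $l$ logarithms plus the one-loop function times $l-1$ logarithms. The bound has an explicit form which is uniform in the mass and in the cutoffs. It improves the weighted tree bounds of Kopper and Meunier, and their later versions, by powers of the momenta. Matching lower bounds show that it is optimal, logarithms included.

## 1 Introduction

The decay of correlation functions at large momenta governs the short distance behaviour of a field theory, and it decides whether integrals over these functions converge. It depends on more than the size of the momenta. When a partial sum of them is small, part of a graph can stay soft and the decay is slower. An integration over momenta passes through all these exceptional configurations and through the regions between them. One therefore needs bounds which are uniform in the configuration.

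The classical results are Weinberg's theorem [1], the asymptotic expansions which refine it [2], and Symanzik's analysis of exceptional momenta [3]. They describe the behaviour along fixed directions in momentum space. The flow equations of the renormalization group [4, 5] give access to full amplitudes. Keller and Kopper [6] and Ball and Thorne [7] used them to bound the singularities at exceptional momenta by a power which depends on how exceptional the configuration is.

Kopper and Meunier [8] obtained a fall-off bound for the massive theory which holds for all momenta at once. It is a supremum over trees with vertices of coordination number 3 or 4. Each internal line contributes the power $-1$ or $-2$ of its momentum, and the result is multiplied by a polynomial in logarithms whose degree is the loop order. They suggested that this bound is nearly optimal. Weights of the same type were later used for the massless theory by Guida and Kopper [9] and by Holland, Hollands and Kopper [10], and for gauge theories in [11]. To our knowledge these are the sharpest uniform bounds available.

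We show that they are not optimal, and we find the optimal bound. Let $\mathcal L_{n,l}$ be the connected amputated $n$-point function at $l$ loops. In the massive theory without cutoffs, for $n\ge6$, $l\ge1$ and all momenta,
$$
|\mathcal L_{n,l}(p)|\le K_{n,l}\Bigl(\Theta^{l}\,|\mathcal L_{n,0}(p)|+\Theta^{l-1}\,|\mathcal L_{n,1}(p)|\Bigr),\qquad \Theta=1+\log\max\Bigl(1,\frac{|p|}{m}\Bigr). \tag{1}
$$
So beyond one loop, each further loop costs at most one logarithm, whatever the geometry of the momenta. Proposition 2 gives an explicit form of (1) which includes cutoffs, momentum derivatives and the massless theory. Propositions 3 and 4 give the lower bounds. Proposition 5 gives the exact exponent of decay in every direction. There are directions in which the bounds of [8–10] decay no faster than $|p|^{-n/4}$, while the true power is $|p|^{-n/2}$.

The inductive scheme, and the use of trees in it, come from [8]. The new observation is that every function on the right hand side of the flow equation has an external momentum of at most the order of the flow parameter. We prove that such functions are bounded by the tree amplitude alone, up to logarithms. The induction then closes without lowering the weight of any line. We treat the symmetric one-component theory only. We do not follow the growth of the constants with $n$ and $l$, for which see [12], and optimality is claimed only for the undifferentiated functions.

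## 2 Large momentum bounds from the flow equations

### 2.1 The flow equation framework

We use the setting of [8], but allow any mass $m\ge0$. The regularized propagator is
$$
C(q)=\frac{1}{q^2+m^2}\Bigl(e^{-(q^2+m^2)/\Lambda_0^2}-e^{-(q^2+m^2)/\Lambda^2}\Bigr),\qquad 0\le\Lambda\le\Lambda_0 .
$$
The bare interaction $L_0$ is $\frac{g}{4!}\int\varphi^4$ plus counterterms proportional to $\int\varphi^2$, $\int(\partial\varphi)^2$ and $\int\varphi^4$. The connected amputated functions $\mathcal L_n$ are the Taylor coefficients in $\varphi$ of $-\log\int d\mu_C(\phi)\,e^{-L_0(\phi+\varphi)}$, with the momentum conserving delta function removed. They are symmetric in their arguments and vanish for odd $n$.

As flow parameter we take $\kappa=\Lambda+m>0$. We put $\kappa_0=\Lambda_0+m$ and write a dot for $\partial_\kappa$. The formal expansion in $g$ reads
$$
\mathcal L^\kappa_n=\sum_{l\ge0}g^{r}\,\mathcal L^\kappa_{n,l},\qquad r=\frac n2-1+l,\qquad \mathcal L_{2,0}=0,\quad \mathcal L_{4,0}=1 .
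$$
The argument is $p=(p_1,\dots,p_n)$ with $\sum p_i=0$. A derivative $\partial^w$, $w=(w_1,\dots,w_{n-1})$, acts on $p_1,\dots,p_{n-1}$, with $p_n$ dependent. With $p_B=\sum_{i\in B}p_i$ and $\int_k=\int d^4k/(2\pi)^4$, the flow equation (FE) is
$$
\dot{\mathcal L}_{n,l}(p)=\frac12\int_k\dot C(k)\,\mathcal L_{n+2,l-1}(p,k,-k)
-\sum_{B}\sum_{l_1+l_2=l}\mathcal L_{n_1,l_1}\bigl((p_i)_{i\in B},-p_B\bigr)\,\dot C(p_B)\,\mathcal L_{n_2,l_2}\bigl(p_B,(p_i)_{i\notin B}\bigr). \tag{2}
$$
Here $B$ runs over the subsets of $\{1,\dots,n-1\}$ of odd cardinality, $n_1=|B|+1$ and $n_2=n+2-n_1$.

At $\kappa=\kappa_0$ we have $\partial^w\mathcal L_{n,l}=0$ for $n+|w|\ge5$. We choose a scale $\mu>0$ with $m\le\mu\le\kappa_0$ and impose, for $l\ge1$,
$$
\mathcal L^{m}_{2,l}(0)=a_l\,m^2,\qquad \partial_{p^2}\mathcal L^{\mu}_{2,l}(0)=b_l,\qquad \mathcal L^{\mu}_{4,l}(0)=c_l , \tag{3}
$$
with arbitrary fixed numbers $a_l,b_l,c_l$. For $m=0$ the first condition refers to the limit $\kappa\to0$. The scheme of [8] is the case $\mu=m>0$.

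We write $X\lesssim Y$ if $X\le KY$, where $K$ depends only on $n,l,w$ and the numbers in (3). In particular $K$ is independent of $p,\Lambda,\Lambda_0,m,\mu$. We write $X\asymp Y$ if also $Y\lesssim X$. The letter $N$ denotes an integer depending only on $n,l,w$, which may change from line to line.

Put $|p|=\max_i|p_i|$ and $|\cdot|_\kappa=\max(|\cdot|,\kappa)$. As in [8, 9] we introduce the smallest subsums
$$
\eta_i=\min\bigl\{|p_B| : i\in B\subset\{1,\dots,n-1\}\bigr\},\qquad \eta=\min_{i<n}\eta_i,\qquad \bar\kappa=\max(\kappa,\eta).
$$
The configuration $p$ is exceptional if $\eta=0$. Logarithms and the effect of derivatives are measured by
$$
\Theta_\kappa(p)=1+\Bigl|\log\frac\kappa\mu\Bigr|+\log\frac{|p|_\kappa}{\kappa},\qquad
D^\kappa_w(p)=\prod_{i=1}^{n-1}\max(\kappa,\eta_i)^{-|w_i|}. \tag{4}
$$
For $\mu=m$ we have $\Theta_\kappa=\Theta_{\bar\kappa}=1+\log(|p|_\kappa/m)$. In general
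$$
|\Theta_\lambda-\Theta_\kappa|\le2\Bigl|\log\frac\lambda\kappa\Bigr|,\qquad\text{and}\qquad \Theta_\lambda\le\Theta_\kappa\ \text{ for }\ \kappa\le\lambda\le|p|_\kappa . \tag{5}
$$
Since $\dot C(q)=-2\Lambda^{-3}e^{-(q^2+m^2)/\Lambda^2}$, we have for every $N$
$$
|\partial^w\dot C(q)|\lesssim\kappa^{-3-|w|}\Bigl(1+\frac{|q|}\kappa\Bigr)^{-N}. \tag{6}
$$
Shifts of momenta are controlled by
$$
|q|_\kappa\le|q+k|_\kappa\Bigl(1+\frac{|k|}\kappa\Bigr). \tag{7}
$$

We start from the standard bound of renormalization theory [5, 8]. We recall its proof because we need it uniformly in $m$.

**Lemma 1.** *With $d=l$ for $n\ge4$ and $d=l-1$ for $n=2$,*
$$
|\partial^w\mathcal L^\kappa_{n,l}(p)|\lesssim\kappa^{4-n-|w|}\,\Theta_\kappa(0)^{d}\,\Bigl(1+\frac{|p|}{\kappa}\Bigr)^N .
$$

*Proof.* We prove this with $d$ lowered by one more unit when $n=4$, $w\ne0$, and when $n=2$, $|w|\ge3$. A negative $d$ means that the function vanishes. The induction ascends in $r$ and, at fixed $r$, in $l$. The right hand side of (2) then contains only functions already bounded. By (6) its $w$-th derivative is
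$$
\lesssim\kappa^{3-n-|w|}\,\Theta_\kappa(0)^{d'}(1+|p|/\kappa)^N,
$$
where $d'=l$ for $n\ge6$, $d'=l-2$ for $n=2$, $w\ne0$, and $d'=l-1$ otherwise.

For $n+|w|\ge5$ we integrate from $\kappa_0$ and obtain $d=d'$. For $n+|w|=4$ we integrate at $p=0$ from $\mu$, which adds one logarithm. For $n=2$, $w=0$ we integrate at $p=0$ from $m$, which adds none. First derivatives vanish at $p=0$ by $O(4)$ invariance. Taylor's formula, used in descending order of $|w|$, extends the bounds with $n+|w|\le4$ to all $p$. ∎

### 2.2 Trees with soft external lines

A *4-tree* is a tree with labelled external lines whose vertices all have coordination number 4. If it has $n$ external lines, it has $n/2-2$ internal lines. Momentum conservation fixes the momentum $p_e$ of each internal line $e$, and the *weight* of the tree is $\prod_e|p_e|_\kappa^{-2}$. For $n\ge4$ let $T_n^\kappa(p)$ be the sum of the weights of all 4-trees with external momenta $p$. Thus $T_4^\kappa=1$. We also define
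$$
U^\kappa_n(p)=T^\kappa_{n+2}(p,0,0),\qquad R^\kappa_n(p)=\int_\kappa^\infty d\lambda\,\lambda\,U^\lambda_n(p)\quad(n\ge6). \tag{8}
$$

The integral can be evaluated. For a tree $\tau$ contributing to $U_n$, let $d_1\le d_2\le\dots$ be the numbers $|p_e|_\kappa$ in increasing order. Splitting the integral at $d_1$ and $d_2$ gives
$$
R_n^\kappa(p)\asymp\sum_\tau\Bigl(1+\log\frac{d_2}{d_1}\Bigr)\prod_{i\ge2}d_i^{-2}. \tag{9}
$$
So $R_n$ is obtained by adding two external lines of momentum zero and replacing the softest propagator by a logarithm.

The following properties follow from the definitions.

a) $T_n^\kappa$ and $U^\kappa_n$ do not increase with $\kappa$, and they change by a bounded factor when $\kappa$ is doubled. Moreover $|p|_\kappa^{4-n}\lesssim T_n^\kappa$.

b) An internal line has at least three external lines on each side. So in $T_n$ and in $U_n$ its momentum is a sum over a nonempty proper subset of the $p_i$, and $|p_e|\ge\eta$. Hence both functions are independent of $\kappa$ for $\kappa\le\eta$, and $T_n^\kappa\lesssim\bar\kappa^{4-n}$, $U_n^\kappa\lesssim\bar\kappa^{2-n}$.

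c) Joining two 4-trees gives a 4-tree. With the arguments appearing in (2), and $n_1,n_2\ge4$, we therefore have $|p_B|_\kappa^{-2}\,T^\kappa_{n_1}T^\kappa_{n_2}\le T^\kappa_n$.

The next lemma is the main combinatorial step. It says that two soft external lines can be removed at the expected cost, provided a third one is present.

**Lemma 2.** *For $n\ge4$ and every $j\in\{1,\dots,n\}$,*
$$
\kappa^2\,U_n^\kappa(p)\lesssim\Bigl(1+\frac{|p_j|}{\kappa}\Bigr)^N T_n^\kappa(p).
$$
*For $n=4$ the factor containing $p_j$ can be omitted.*

*Proof.* The case $n=4$ is clear from b). In general, replace $p_j$ by zero and add it to another of the $p_i$. This shifts each $p_e$ by at most $|p_j|$. By (7) it therefore suffices to treat $p_j=0$.

Let $\tau$ be a tree contributing to $U_n$. It has three marked external lines of momentum zero, namely $j$ and the two additional ones. The paths between them meet in one vertex $v$. Three of the lines at $v$ lead to the marked lines. The fourth leads to a branch $X$, which may be a single external line.

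Every vertex other than $v$ on the path from a marked line to $v$ carries two side branches. We call such a vertex, together with its side branches, a *bead*. So $\tau$ consists of $v$, $X$ and three strings of beads, possibly empty. Number the beads of string $a$ starting from its marked line. Let $Q^a_i$ be the total external momentum of the first $i$ beads, with $Q^a_0=0$. The line which leaves the $i$-th bead towards $v$ is internal and carries $Q_i^a$. Let $\nu$ be the total number of beads.

If $\nu=0$, the three marked lines end at $v$. We delete $v$ and declare the line from $v$ to $X$ to be the external line $j$. This gives a 4-tree $\tau'$ with $n$ external lines, and the weight of $\tau$ is $\kappa^{-2}$ times that of $\tau'$.

If $\nu\ge1$, we merge the three strings into one, filling its positions in the order $\nu,\nu-1,\dots,1$. Suppose position $i$ is to be filled and the first $i_a$ beads of string $a$ are left, so that $i_1+i_2+i_3=i$. These beads will occupy the first $i$ positions. Their total momentum is
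$$
S_i=Q^1_{i_1}+Q^2_{i_2}+Q^3_{i_3}.
$$
Among the nonempty strings choose one for which $|Q^a_{i_a}|$ is largest, and put its last remaining bead in position $i$. Then $|S_i|_\kappa\le3|Q^a_{i_a}|_\kappa$. Each $Q^a_i$ with $i\ge1$ is chosen exactly once, so
$$
\prod_{a}\prod_{i\ge1}|Q^a_i|_\kappa^{-2}\le9^\nu\prod_{i=1}^{\nu}|S_i|_\kappa^{-2}\le9^\nu\kappa^{-2}\prod_{i=1}^{\nu-1}|S_i|_\kappa^{-2}.
$$
Attach the external line $j$ to the first bead of the new string and the branch $X$ to the last. The result is a 4-tree $\tau'$ with external momenta $p$. Its internal lines are those of the side branches and of $X$, with unchanged momenta, and $\nu-1$ lines carrying $S_1,\dots,S_{\nu-1}$. Hence the weight of $\tau$ is at most $9^\nu\kappa^{-2}$ times that of $\tau'$. Summing over $\tau$ proves the lemma. ∎

### 2.3 Bounds to all loop orders

The first of the following two bounds is the induction hypothesis. The second is the main result.

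**Proposition 1.** *For $n\ge4$, $l\ge0$ and every $j\in\{1,\dots,n\}$,*
$$
|\partial^w\mathcal L^\kappa_{n,l}(p)|\lesssim\Theta_\kappa(p)^l\;T_n^\kappa(p)\;D_w^\kappa(p)\,\Bigl(1+\frac{|p_j|}{\kappa}\Bigr)^N . \tag{10}
$$
*For $n=4$ the last factor can be omitted.*

**Proposition 2.** *For $n\ge6$, $l\ge1$ and all $p$, with $\Theta=\Theta_{\bar\kappa}(p)$,*
$$
|\partial^w\mathcal L^\kappa_{n,l}(p)|\lesssim\Bigl(\Theta^{l}\,T^\kappa_n(p)+\Theta^{l-1}R_n^\kappa(p)\Bigr)\,D^\kappa_w(p). \tag{11}
$$

*Proof of Propositions 1 and 2.* We use the inductive order of Lemma 1. Let $n\ge4$, and assume (10) for all earlier functions.

A) *The right hand side of the FE.* We claim that at any scale $\lambda$
$$
|\partial^w\dot{\mathcal L}^\lambda_{n,l}(p)|\lesssim D^\lambda_w(p)\,F(\lambda),\qquad F=F_1+F_2+F_3, \tag{12}
$$
where
$$
F_1=\Theta_\lambda^{l-1}\,\lambda\,U_n^\lambda,\qquad
F_2=\Theta_\lambda^{l-1}\,T_n^\lambda\sum_{i=1}^n\frac{\lambda}{|p_i|_\lambda^{2}},\qquad
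F_3=\Theta_\lambda^{l}\sum_{3\le|B|\le n-3}\frac{\lambda}{|p_B|_\lambda^{4}}\;T^\lambda_{n_1}T^\lambda_{n_2}.
$$
For $l=0$ the terms $F_1$ and $F_2$ are absent.

A1) In the linear term we apply (10) to $\mathcal L_{n+2,l-1}(p_1,\dots,p_{n-1},k,-k,p_n)$, with $k$ in the role of $p_j$. Setting $k=0$ changes every subsum by at most $|k|$. By (7) we may therefore replace $T_{n+2}$, $D_w$ and $\Theta_\lambda$ by $U_n^\lambda(p)$, $D_w^\lambda(p)$ and $\Theta_\lambda(p)$, at the cost of a power of $1+|k|/\lambda$. By (6),
$$
\int_k|\dot C(k)|\,(1+|k|/\lambda)^N\lesssim\lambda .
$$
This gives $D^\lambda_wF_1$.

A2) In the quadratic term we apply (10) to each factor with at least four arguments, with $\pm p_B$ in the role of $p_j$. To a two-point factor we apply Lemma 1. All powers of $1+|p_B|/\lambda$ are absorbed by $\dot C(p_B)$. In both factors the logarithm is $\lesssim\Theta_\lambda(p)$.

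Let first $w=0$. If $n_1,n_2\ge4$, we keep $\lambda^{-3}(1+|p_B|/\lambda)^{-4}\le\lambda|p_B|_\lambda^{-4}$ from (6) and obtain $F_3$. If one factor is a two-point function, then $p_B=\pm p_i$ for some $i$. This factor supplies $\lambda^2$ and has one logarithm less than its loop order, and we obtain $F_2$.

Now consider a derivative with respect to $p_i$. In the two factors we regard the last arguments, $-p_B$ and $p_n$, as dependent. If the derivative acts on a factor with at least four arguments, the gain in (10) is governed by subsums which contain $p_i$ and not $p_n$. These are at least $\eta_i$ in modulus. If it acts on $\dot C(p_B)$ or on a two-point factor, then $i\in B$ and the gain is
$$
\lambda^{-1}\le(1+|p_B|/\lambda)\,\max(\lambda,\eta_i)^{-1}.
$$
Thus the derivatives produce $D_w^\lambda(p)$, and (12) follows.

B) *Integration.* Put $M=|p|_\kappa$ and $\Theta=\Theta_{\bar\kappa}(p)$. Then $\bar\kappa\le M$, and $\Theta_M(0)\le\Theta\le\Theta_\kappa(p)$ by (5). We integrate (12) from $\kappa$ to $\min(M,\kappa_0)$, using $D^\lambda_w\le D^\kappa_w$.

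B1) If $M\le\kappa_0$, Lemma 1 and a) bound the boundary term by
$$
M^{4-n-|w|}\,\Theta_M(0)^l\lesssim\Theta^l\,T_n^\kappa D^\kappa_w .
$$
If $M>\kappa_0$, the boundary term vanishes unless $n=4$ and $w=0$. In that case it is independent of $p$, so by Lemma 1 it is $\lesssim\Theta_{\kappa_0}(0)^l\le\Theta_M(0)^l$.

B2) For $\lambda\le\eta$, all tree weights and all $|p_i|_\lambda$, $|p_B|_\lambda$ in $F$ are independent of $\lambda$. The explicit factor $\lambda$ compensates the growth of $\Theta_\lambda$ allowed by (5), so $F(\lambda)\lesssim F(\eta)$. Also $F(\lambda)\asymp F(\eta)$ on $[\eta,2\eta]$. Consequently
$$
\int_\kappa^MF\,d\lambda\lesssim\int_{\bar\kappa}^{2M}F\,d\lambda ,
$$
and the same holds for each $F_i$ separately.

B3) On $[\bar\kappa,2M]$ we have $\Theta_\lambda\lesssim\Theta$, and $\int d\lambda/\lambda\le\Theta$ over this interval. Moreover $\int_\kappa^\infty\lambda|q|_\lambda^{-4}d\lambda\le|q|_\kappa^{-2}$. With a) and c) this gives
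$$
\int_{\bar\kappa}^{2M}(F_2+F_3)\,d\lambda\lesssim\Theta^l\,T_n^\kappa . \tag{13}
$$
Altogether,
$$
|\partial^w\mathcal L^\kappa_{n,l}(p)|\lesssim D_w^\kappa\Bigl(\Theta^l\,T^\kappa_n+\Theta^{l-1}\int_{\bar\kappa}^{2M}d\lambda\,\lambda\,U^\lambda_n\Bigr),
$$
where the second term is absent for $l=0$. By Lemma 2 the integral is $\lesssim\Theta\,(1+|p_j|/\kappa)^N\,T_n^\kappa$, without the middle factor if $n=4$. This proves (10) and closes the induction. For $n\ge6$ the integral is also at most $R_n^\kappa$, which proves (11). ∎

*Remark.* If $m=0$ and $p$ is nonexceptional, B2) shows that $F$ is bounded near $\lambda=0$. So the limit $\Lambda\to0$ exists and satisfies (11) with $\kappa=0$.

### 2.4 Optimality of the bounds

From now on we let $\Lambda_0\to\infty$. The limit exists [5, 6]. For what follows it would suffice to take any limit point, which Lemma 1 and the Arzelà–Ascoli theorem provide. The FE and all the bounds above persist in the limit. The propagator becomes
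$$
C(q)=\int_0^{\Lambda^{-2}}d\alpha\,e^{-\alpha(q^2+m^2)}\asymp|q|_\kappa^{-2}. \tag{14}
$$

**Proposition 3.** *For $n\ge6$, all $p$ and all $\kappa$, with $\Theta=\Theta_{\bar\kappa}(p)$,*
$$
|\mathcal L^\kappa_{n,0}|\asymp T_n^\kappa,\qquad \Theta\,|\mathcal L^\kappa_{n,0}|+|\mathcal L^\kappa_{n,1}|\asymp\Theta\,T_n^\kappa+R_n^\kappa .
$$
*Hence $|\mathcal L^\kappa_{n,l}|\lesssim\Theta^l|\mathcal L^\kappa_{n,0}|+\Theta^{l-1}|\mathcal L^\kappa_{n,1}|$ for all $l\ge1$. In particular (1) holds.*

*Proof.* The function $\mathcal L_{n,0}$ is the sum over all 4-trees of $\prod_e(-C(p_e))$. All terms have the sign $(-1)^{n/2}$, so (14) gives the first relation. In view of (11) it remains to show that $R_n^\kappa\lesssim|\mathcal L^\kappa_{n,1}|+\Theta T^\kappa_n$.

We integrate (2) for $l=1$ from $\kappa$ to $\infty$. For $\lambda\ge2M$ we have $F\lesssim\lambda^{3-n}\Theta_\lambda^l$. Together with B2) and (13), this shows that the quadratic term contributes at most a constant times $\Theta T_n^\kappa$.

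The integrand $\dot C(k)\mathcal L^\lambda_{n+2,0}(p,k,-k)$ of the linear term has a fixed sign. We may therefore restrict the integral to $\lambda\ge2\kappa$ and $|k|\le\lambda$. There $|\dot C(k)|\ge2e^{-5}\lambda^{-3}$, and $|\mathcal L^\lambda_{n+2,0}(p,k,-k)|\asymp U^\lambda_n(p)$ by (7). The modulus of this contribution is thus $\gtrsim R_n^{2\kappa}\gtrsim R_n^\kappa$. ∎

We next show that (11) is attained at every loop order, with all its logarithms. For the rest of the paper we take the scheme of [8] in units where $m=\mu=1$. The functions without cutoffs are then $\mathcal L^1_{n,l}$. We put $n=2J\ge6$ and $\beta=3/16\pi^2$.

The running coupling at scale $\sigma$ is $\gamma(\sigma)=\mathcal L^\sigma_4(0)=g+O(g^2)$. Normalizing the coupling at that scale amounts to the re-expansion
$$
\mathcal L^1_n=\sum_l\gamma(\sigma)^{J-1+l}\,\mathcal L^{[\sigma]}_{n,l}.
$$

**Proposition 4.** *Let $l\ge1$.*

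*i) If $q$ is nonexceptional, then for $t\to\infty$*
$$
\mathcal L^1_{n,l}(tq)=\binom{J+l-2}{l}(\beta\log t)^l\,\mathcal L^1_{n,0}(tq)\,\bigl(1+O(1/\log t)\bigr).
$$

*ii) Let $q=(q_1,-q_1,\dots,q_J,-q_J)$, and suppose that the only vanishing subsums are those over unions of these pairs. Then for $t\to\infty$*
$$
\mathcal L^1_{n,l}(tq)=(-1)^{J-1}\frac{(J-3)!}{32\pi^2}\binom{n/3+l-2}{l-1}(\beta\log t)^{l-1}\bigl(1+O(1/\log t)\bigr).
$$

*iii) There is a constant $t_0$ such that for all $p$ with $|p|\ge t_0$, and $\Theta=1+\log|p|$,*
$$
\max_{1\le\sigma\le|p|}\bigl|\mathcal L^{[\sigma]}_{n,l}(p)\bigr|\asymp\Theta^l\,T^1_n(p)+\Theta^{l-1}R^1_n(p).
$$

In case i) the first term of (11) is attained. In case ii) we have $T_n^1\asymp t^{4-n}$ and $R_n^1\asymp1$, so the second term is attained. The leading logarithms in i) and ii) are those expected from the renormalization group [3, 13]. We derive them from the FE in order to control the errors.

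*Proof.* A) *Two estimates valid for all momenta.* For $n=4$ the term $F_3$ is absent. So (12) and b) give, for $l\ge1$,
$$
|\dot{\mathcal L}^\kappa_{4,l}|\lesssim\Theta_\kappa^{l-1}\kappa\,\bar\kappa^{-2},\qquad |\nabla_p\mathcal L^\kappa_{4,l}|\lesssim\Theta_\kappa^{l-1}\kappa^{-1}. \tag{15}
$$
The second bound is obtained by integrating (12) with $|w|=1$ from $\kappa$ to $\infty$.

Let $\mathcal G_n$ be the sum over 4-trees with the full function $\mathcal L_4$ at each vertex and $-C$ on each internal line. Put $\Delta_n=\mathcal L_n-\mathcal G_n$. Then $\Delta_4=0$ and $\Delta_{n,0}=0$. We claim that
$$
|\Delta^\kappa_{n,l}|\lesssim\Theta_\kappa^{l-1}\,\bar\kappa^{4-n}. \tag{16}
$$
Differentiating the lines of $\mathcal G_n$ reproduces the quadratic terms of (2) with $n_1,n_2\ge4$, with $\mathcal G$ in place of $\mathcal L$. Hence $\dot\Delta_n$ is a sum of three kinds of terms:

- the terms of (2) bounded by $F_1+F_2$;
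- trees in which one vertex is replaced by $-\dot{\mathcal L}_4$;
- products of $\dot C(p_B)$ with $\Delta_{n_1}(\mathcal G_{n_2}+\Delta_{n_2})+\mathcal G_{n_1}\Delta_{n_2}$, where $4\le n_1,n_2<n$.

At loop order $l$ each of them is $\lesssim\Theta_\kappa^{l-1}\kappa\,\bar\kappa^{2-n}$. For the first kind this follows from b), and for the second from (15). For the third it follows from induction on $n$, from $|\mathcal G_{n,l}|\lesssim\Theta_\kappa^l\bar\kappa^{4-n}$, and from $|\dot C(p_B)|\lesssim\kappa\bar\kappa^{-4}$. Since $\Delta_n^\kappa\to0$ for $\kappa\to\infty$, integration gives (16).

B) *The four-point function.* Let $s=\log t$ be large. We substitute $g=h/s$ and read all estimates coefficient by coefficient in the formal series in $h$. For $\kappa\le t$ and momenta of order at most $t$ we have $\Theta_\kappa\lesssim s$. The bounds obtained so far then read
$$
\mathcal L_4=O(s^{-1}),\qquad u:=\mathcal L_2(0)=O(s^{-1}\kappa^2),\qquad \dot{\mathcal L}_4,\ \nabla_p\mathcal L_4=O(s^{-2}\kappa^{-1}),\qquad\Delta_n=O(s^{-n/2}\bar\kappa^{4-n}).
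$$
For loop momenta $k$ and for $\kappa>t$, these estimates acquire powers of $1+|k|/\kappa$ and of $\log(\kappa/t)$. We do not display them, because every $k$-integral contains $\dot C(k)$ and every $\kappa$-integral extending to infinity converges like a power.

Let $1\le\kappa\le t$ and $z=C(0)u=O(s^{-1})$. By (15), $\mathcal L_4(0,0,k,-k)=\gamma+O(s^{-2})$. The FE for $u$ therefore gives
$$
\dot z=\dot C(0)\,u+\tfrac12\,\gamma\,C(0)\int_k\dot C(k)+O(s^{-2}\kappa^{-1}).
$$
By (15) and (16),
$$
\mathcal L_6(0,0,0,0,k,-k)=-\gamma^2\bigl(6C(k)+4C(0)\bigr)+O(s^{-3}\kappa^{-2}).
$$
The quadratic term in the FE for $\gamma$ is $-4\dot C(0)u\gamma$. Hence
$$
\dot\gamma=3I\gamma^2-4\gamma\dot z+O(s^{-3}\kappa^{-1}),
$$
where, by (14),
$$
I=-\int_k\dot C(k)C(k)=\frac1{8\pi^2\Lambda}\int_1^2\frac{dx}{x^2}\,e^{-x/\Lambda^2}=\frac{\beta}{3\kappa}+O(\kappa^{-2}).
$$
An integration by parts shows that $\int\gamma\dot z\,d\kappa=O(s^{-2})$ over any subinterval of $[1,t]$. Thus
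$$
\gamma(\kappa)=g+\beta\int_1^\kappa\gamma(\lambda)^2\,\frac{d\lambda}\lambda+O(s^{-2}).
$$
This equation can be solved order by order in $h$, because $\gamma=O(s^{-1})$ has no term of order $h^0$ and $\int_1^t d\lambda/\lambda=s$. We obtain
$$
\gamma(\kappa)=\gamma_*(\kappa)+O(s^{-2}),\qquad\gamma_*(\kappa)=\frac{g}{1-\beta g\log\kappa}. \tag{17}
$$

Next let $|P|\asymp t$ and $\chi(\kappa)=\mathcal L^\kappa_4(P,-P,0,0)$. In six of the ten trees of $\mathcal G_6(P,-P,0,0,k,-k)$ the internal line separates $P$ from $-P$, and its propagator is $O(t^{-2})$. The other four give
$$
-\chi\gamma\bigl(2C(k)+2C(0)\bigr)+O(s^{-3}\kappa^{-2}).
$$
The quadratic term in the FE for $\chi$ is $-2\dot C(0)u\chi+O(s^{-2}\kappa t^{-2})$. Hence
$$
\dot\chi=I\gamma\chi-2\chi\dot z+O(s^{-3}\kappa^{-1}+s^{-2}\kappa t^{-2}).
$$
By (15), $\chi(t)=\gamma(t)+O(s^{-2})$. Integrating down from $t$ and arguing as for (17), we find $\chi(\kappa)=\gamma_*(t)^{2/3}\gamma_*(\kappa)^{1/3}+O(s^{-2})$. In particular
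$$
\chi(1)=\chi_*+O(s^{-2}),\qquad\chi_*=g\,(1-\beta gs)^{-2/3}. \tag{18}
$$

C) *Proof of i).* Here $\bar\kappa\asymp t$ for all $\kappa\le t$, both for $p=tq$ and for the momenta at each vertex of $\mathcal G_n$. By the first bound in (15), moving $\kappa$ from $1$ to $t$ changes a vertex by $O(s^{-2})$. By the second, so does setting its momenta to zero at $\kappa=t$. Each vertex of $\mathcal G^1_n$ therefore equals $\gamma_*(t)+O(s^{-2})$. With (16),
$$
\mathcal L^1_n=\gamma_*(t)^{J-1}\mathcal L^1_{n,0}+O(s^{-J}t^{4-n}).
$$
Since $|\mathcal L^1_{n,0}|\asymp t^{4-n}$, expansion in $g$ gives i).

D) *Proof of ii).* We integrate (2) over $1\le\lambda<\infty$. As in the proof of Proposition 3, the quadratic term contributes $O(s^lT_n^1)=O(s^lt^{-2})$ at loop order $l$, which is negligible. In the linear term we replace $\mathcal L_{n+2}$ by $\mathcal G_{n+2}$. By (16) the error is $O(s^{-J-1})$.

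Consider a tree of $\mathcal G_{n+2}(tq,k,-k)$. If one of its lines cuts off a nonvanishing subsum of $tq$, its contribution is
$$
O\Bigl(s^{-J}\int_1^\infty\lambda^{5-n}\max(\lambda,t)^{-2}\,d\lambda\Bigr)=O(s^{-J}t^{-1}).
$$
A line which does not separate $k$ from $-k$ cuts off an odd number of the momenta $\pm tq_i$, so it is of this kind. The remaining trees are therefore the $J!$ chains from $k$ to $-k$ with one pair $\pm tq_i$ at each vertex. Their $J-1$ lines all carry $k$. By (15) and (18), each of their vertices equals $\chi_*+O(s^{-2}(1+\log\lambda))$. Up to $O(s^{-J-1})$ we obtain
$$
\mathcal L_n^1=-\frac{J!}2\,\chi_*^J\int_1^\infty\! d\lambda\int_k\dot C\,(-C)^{J-1}
=(-1)^{J-1}\frac{(J-1)!}{2}\,\chi_*^J\int_k\frac1{(k^2+1)^J}.
$$
The last integral equals $[16\pi^2(J-1)(J-2)]^{-1}$, and $\chi_*^J=g^J(1-\beta gs)^{-n/3}$. This gives ii).

E) *Proof of iii).* Take $t=|p|$ and put $x=(\log\sigma)/s\in[0,1]$. Inverting (17) gives
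$$
g=\frac{\gamma(\sigma)}{1+\beta xs\,\gamma(\sigma)}+O(s^{-2}),
$$
coefficient by coefficient in $s\gamma(\sigma)$ and uniformly in $x$. Hence
$$
\mathcal L^{[\sigma]}_{n,l}(p)=\sum_{j=0}^l\Bigl[\binom{J+l-2}{l-j}(-\beta x)^{l-j}+O(s^{-1})\Bigr]\,s^{l-j}\mathcal L^1_{n,j}(p).
$$
Let $A=\max_{j\le l}s^{l-j}|\mathcal L^1_{n,j}(p)|$. By Propositions 2 and 3, $A\asymp\Theta^lT_n^1+\Theta^{l-1}R^1_n$. The main term above is a polynomial in $x$ of degree at most $l$, whose largest coefficient has modulus $\asymp A$. All norms on such polynomials are equivalent, so its maximal modulus on $[0,1]$ is $\asymp A$. The error is $O(A/s)$, which proves iii) for large $t_0$. ∎

*Remark.* The expressions in i) and ii) have opposite signs. By continuity, $\mathcal L^1_{n,l}$ has zeros at arbitrarily large momenta for every $l\ge1$. So a positive lower bound at all momenta cannot hold for a single order $l\ge1$ in a single scheme. This is why Proposition 3 uses two orders, and iii) a range of scales.

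### 2.5 Exponents of fall-off and comparison with weighted trees

For $k\ge1$ let $\omega_k$ be the smallest nonnegative even integer which is at least $k-3$. For any configuration $q$ put
$$
\omega(q)=\min\Bigl(n-4,\ \min_\pi\sum_{B\in\pi}\omega_{|B|}\Bigr),
$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ with $q_B=0$ for all $B\in\pi$. This is Weinberg's power counting, optimized over all graphs. Related indices appear in [6, 7].

**Proposition 5.** *For $n\ge6$ and large $t$, with constants depending on $q$,*
$$
|\mathcal L^1_{n,l}(tq)|\lesssim t^{-\omega(q)}(\log t)^l,\qquad |\mathcal L^1_{n,0}(tq)|+|\mathcal L^1_{n,1}(tq)|\gtrsim t^{-\omega(q)} .
$$

*Proof.* i) Consider a tree of $T_n$ or $U_n$. If no internal line has momentum zero, the tree contributes $O(t^{4-n})$ to $T_n^1$ or $R_n^1$. Otherwise cut all internal lines of momentum zero. The components define an admissible partition. A component containing $k$ of the $n$ external lines has at least $k+1$ legs. It therefore has at least $\omega_k/2$ internal lines, each with momentum of order $t$. With (9) we get $T_n^1\lesssim t^{-\omega}$ and $R_n^1\lesssim t^{-\omega}\log t$. Proposition 2 now gives the upper bound.

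ii) We always have $T_n^1\gtrsim t^{4-n}$. Let $\pi$ be an admissible partition with at least two blocks. To a block with $k\ge2$ elements we assign a 4-tree whose external lines are those of the block, plus one free line if $k$ is odd and two if $k$ is even. It has $\omega_k/2$ internal lines. A block with one element is itself a free line.

If there are odd blocks, their number is even. We join their free lines through a 4-tree, or to each other if there are two, and insert the even blocks into one of the joining lines. If all blocks are even, we string them between the two additional external lines of $U_n$. All joining lines carry momentum zero. So $T_n^1$ in the first case, and $R^1_n$ in the second, is $\gtrsim t^{-\sum\omega_{|B|}}$.

It follows that $T_n^1+R_n^1\gtrsim t^{-\omega}$. Now $T^1_n$ behaves like an integer power of $t$. So either $T^1_n\asymp t^{-\omega}$, or $\Theta T_n^1=o(t^{-\omega})$ and $R_n^1\gtrsim t^{-\omega}$. In both cases Proposition 3 gives the lower bound. ∎

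By Proposition 3, any bound of the form $\Theta^l\times(\text{weight})$ which holds for $l=0$ and $l=1$ is, up to a constant, at least as large as (11) with $w=0$. So (11) is nowhere weaker than the weighted tree bound of [8].

It is often stronger by a power. Let $n=4j$ with $j$ even. Let $q$ consist of $j$ blocks of four momenta with sum zero, and suppose that only unions of blocks have sum zero. Then $\omega(q)=n/2$.

To construct a weighted tree for this configuration, let two momenta of each block meet at a vertex of coordination number 3. Join it by a line of weight 1 to a vertex of coordination number 4 which carries the other two. Connect the $j$ remaining lines through a 4-tree, or to each other if $j=2$, with weight 2 on all these lines. This tree is admitted in [8], and in [9, 10] as soon as $2l\ge j$. Only its $j$ lines of weight 1 carry momentum. So these bounds decay no faster than $t^{-n/4}$, whereas the functions decay like $t^{-n/2}$, up to logarithms.

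We close with the six-point function. For a splitting of the six momenta into three pairs, let $Q_+$ and $Q_-$ be the largest and the smallest of the three numbers $|p_i+p_j|_\kappa$. If the two additional lines sit at opposite ends of a tree in (9), the tree is bounded by the term of the corresponding splitting below. Every other tree has a line carrying a sum of three momenta, and contributes at most a constant times $\Theta T_6$. Hence (11) reads
$$
|\mathcal L^\kappa_{6,l}(p)|\lesssim\Theta^{l}\sum_{i<j<k}\frac1{|p_i+p_j+p_k|_\kappa^{2}}+\Theta^{l-1}\sum_{\text{splittings}}\frac{1+\log(Q_+/Q_-)}{Q_+^{2}} .
$$
The terms $|p_1+p_2|_\kappa^{-1}|p_3+p_4|_\kappa^{-1}$ and $|p_1+p_2|_\kappa^{-1}|p_1+p_2+p_3|_\kappa^{-1}$ of [8, 9] no longer occur. If $p_1+p_2=0$ and the momenta are otherwise generic and of size $t$, those terms give $t^{-1}$, while the true power is $t^{-2}$.
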